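\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A Short Proof of K.~Saito's Conjecture]{A Short Proof of K.~Saito's
Conjecture\\ for Nonnegative Eta Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Garvan deduced K.~Saito's nonnegativity conjecture for eta
products from a multidimensional theta function identity. We prove that
identity by solving a two-term recurrence and making one substitution.
The resulting proof of the conjecture, for every $N$, quotes only Jacobi's
triple product identity. It does not use $t$-cores or count zeros, and
Klyachko's identity is a consequence rather than an ingredient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

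Let $\tau$ lie in the upper half-plane and put $q=\exp(2\pi i\tau)$. Euler's
product and Dedekind's eta function are
\[
E(q):=\prod_{n=1}^\infty(1-q^n),\qquad \eta(\tau):=q^{1/24}E(q).
\]
Our subject is the following theorem, conjectured by K.~Saito and proved by
Berkovich and Garvan. Here $\phi$ and $\mu$ are the functions of Euler and
M\"obius.

\begin{theorem}[{\cite[Conjecture 1.1 and \S3]{BG}}]\label{thm:saito}
For every integer $N\ge1$, all Fourier coefficients of
\begin{equation}\label{eq:SN}
S_N(\tau):=\frac{\eta(N\tau)^{\phi(N)}}{\prod_{d\mid N}\eta(d\tau)^{\mu(d)}}
\end{equation}
are nonnegative.
\end{theorem}

Before \cite{BG}, Saito had settled several small values of $N$, Ibukiyama
\cite{I} the prime powers, and Saito and Yasuda the multiples of $2$ or $3$.
See \cite[\S1]{BG} for this history. A related conjecture of Saito, on regular
systems of weights, was proved by Yasuda \cite{Yas}.

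If $N=a$ is prime, then \eqref{eq:SN} is a power of $q$ times
\begin{equation}\label{eq:T}
T_a(q):=\frac{E(q^a)^a}{E(q)}.
\end{equation}
For any $a\ge1$ this series counts $a$-cores (Littlewood \cite{L}), and it is a
theta series over the lattice
\[
\Lambda_a:=\{\vec n=(n_0,\dots,n_{a-1})\in\Z^a:\ n_0+\dots+n_{a-1}=0\}
\]
(Klyachko \cite{K}; Garvan, Kim and Stanton \cite{GKS}). The difficulty for
general $N$ lies in the following refinement of the latter fact.

\begin{theorem}[{\cite[Theorem 1.2]{BG}}]\label{thm:theta}
For an integer $a\ge1$ and $z\ne0$, put $\vec b_a=(0,1,\dots,a-1)$ and
\begin{equation}\label{eq:Cdef}
C_a(z;q):=\sum_{j=0}^{a-1}\ \sum_{\vec n\in\Lambda_a}
z^{an_j+j}\,q^{\frac a2\vec n\cdot\vec n+\vec b_a\cdot\vec n}.
\end{equation}
Then
\begin{equation}\label{eq:Cprod}
C_a(z;q)=E(q)E(q^a)^{a-2}\prod_{n=1}^\infty
\frac{(1-z^aq^{a(n-1)})(1-z^{-a}q^{an})}{(1-zq^{n-1})(1-z^{-1}q^n)},
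\end{equation}
where the right side is read as a limit if $z$ is an integer power of $q$.
\end{theorem}

The proof in \cite{BG} treats both sides as functions of $z$. Affine changes of
variable in $\Lambda_a$ give a functional equation, and a zero-counting lemma
of Atkin and Swinnerton-Dyer \cite{ASD} reduces the identity to $a$ values of
$z$. One of these is $z=1$, where Klyachko's identity has to be known in
advance. Two other routes use more machinery. Rosengren noticed that
\eqref{eq:Cprod} is contained in the Macdonald identity of type $A_{a-1}$ (see
\cite[\S1]{BG}). Also, by the bijection in \cite{GKS}, $C_a$ is up to
normalization the one-point function of $a$-cores, which Yang \cite{Yang} has
recently computed with the topological vertex.

We keep $z$ fixed and regard $C_a(z;q)$ as the constant term of a sum of $a$
products in a new variable $x$. The coefficients of this sum obey a two-term
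recurrence, and at $x=-1$ every product but one vanishes. These two facts
evaluate $C_a(z;q)$ outright. The changes of variable, the zero-counting lemma,
and the theorems of Littlewood and Klyachko are no longer needed.

The closest antecedent is another paper of Berkovich and Garvan. They prove
Klyachko's identity by taking a constant term in \cite[\S2]{BGrank}. In
\cite[\S5]{BGrank} they prove a different identity for cores from a first-order
functional equation with cyclically permuted summands, finishing with the
${}_1\psi_1$ sum. The identity in $x$ that we meet is itself known in another
form; see Remark~\ref{rem:kronecker}. Our contribution is to observe that
Theorem~\ref{thm:theta} is its constant term, and that a single substitution
computes this term. This is done in Section~\ref{sec:theta}. The deduction of
Theorem~\ref{thm:saito} in Section~\ref{sec:saito} is a condensed, but
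complete, version of \cite[\S3]{BG}.

\subsection*{Notation}
For $x\ne0$ we write
\[
[x;q]_\infty:=\prod_{n=1}^\infty(1-xq^{n-1})(1-x^{-1}q^n),\qquad
\theta(x;q):=\sum_{n\in\Z}q^{\binom n2}x^n.
\]
Jacobi's triple product identity \cite[(2.2.10)]{A} states that
\begin{equation}\label{eq:jtp}
\theta(x;q)=E(q)\,[-x;q]_\infty.
\end{equation}
From either side we read off
\begin{equation}\label{eq:basic}
\theta(xq;q)=x^{-1}\theta(x;q),\qquad \theta(-1;q)=0.
\end{equation}
All theta series below converge absolutely and locally uniformly for $x,z\ne0$
and $0<|q|<1$. We write $F(q)\succeq0$ if the expansion of $F$ in powers of $q$
has no negative coefficient.

\section{Proof of Theorem \ref{thm:theta}}\label{sec:theta}

Fix $a$, $z$ and $q$, and define
\[
G_j(x):=z^j\,\theta(xz^aq^j;q^a)
\prod_{\substack{0\le i\le a-1\\ i\ne j}}\theta(xq^i;q^a),
\qquad
G(x):=\sum_{j=0}^{a-1}G_j(x)=\sum_{n\in\Z}g_nx^n.
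\]
Multiplying out the theta series gives
\[
G_j(x)=\sum_{\vec n\in\Z^a}x^{n_0+\dots+n_{a-1}}\,z^{an_j+j}\,
q^{a\sum_i\binom{n_i}2+\vec b_a\cdot\vec n}.
\]
On $\Lambda_a$ we have $\sum_i\binom{n_i}2=\frac12\vec n\cdot\vec n$, so
$g_0=C_a(z;q)$.

Replacing $x$ by $xq$ turns $q^0,\dots,q^{a-1}$ into $q^1,\dots,q^a$ in the
arguments of the theta functions. By \eqref{eq:basic}, changing this last $q^a$
back to $q^0$ produces a factor $x^{-1}$ if $j<a-1$, and a factor $(xz^a)^{-1}$
if $j=a-1$. In both cases
\[
G_j(xq)=(xz)^{-1}G_{j+1}(x),\qquad\text{where }G_a:=G_0.
\]
Hence $G(x)=xz\,G(xq)$, that is, $g_{n+1}=zq^ng_n$ for all $n\in\Z$. Therefore
$g_n=z^nq^{\binom n2}g_0$, and
\begin{equation}\label{eq:key}
G(x)=C_a(z;q)\,\theta(xz;q).
\end{equation}

Now put $x=-1$. Every $G_j(-1)$ with $j\ne0$ contains the factor
$\theta(-1;q^a)=0$. So \eqref{eq:key} and \eqref{eq:jtp} give
\[
C_a(z;q)\,E(q)\,[z;q]_\infty=G_0(-1)
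=E(q^a)^a\,[z^a;q^a]_\infty\prod_{i=1}^{a-1}[q^i;q^a]_\infty.
\]
The last product equals $\prod_{n\ge1,\ a\nmid n}(1-q^n)^2=E(q)^2/E(q^a)^2$,
and \eqref{eq:Cprod} follows.\qed

\section{Proof of K.~Saito's Conjecture}\label{sec:saito}

For integers $r\ge0$ and $M\ge1$, the definition \eqref{eq:Cdef} displays
$C_a(q^r;q^M)$ as a sum of integer powers of $q$. Letting $z\to1$ in
\eqref{eq:Cprod} gives $C_a(1;q)=a\,T_a(q)$, which is Klyachko's identity. Thus
\begin{equation}\label{eq:pos}
C_a(q^r;q^M)\succeq0\qquad\text{and}\qquad T_a(q)\succeq0.
\end{equation}
It remains to factor $S_N$ into series of these two kinds.

The exponent of $1-q^n$ in $\prod_{d\mid N}E(q^d)^{\mu(d)}$ is
$\sum_{d\mid(n,N)}\mu(d)$, which is $1$ if $(n,N)=1$ and $0$ otherwise. So, up
to a power of $q$, the eta product $S_N(\tau)$ equals
\[
\widetilde S_N(q):=\frac{E(q^N)^{\phi(N)}}{P_N(q)},\qquad\text{where}\quad
P_N(q):=\prod_{\substack{n\ge1\\ (n,N)=1}}(1-q^n).
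\]
We have $\widetilde S_1=1$. For $N>1$, let $p$ be the least prime factor of $N$
and write $N=kpM$, where $k\ge1$ is a power of $p$ and $p\nmid M$. Then $M$ is
odd. Since $P_N=P_{pM}$ and $\phi(N)=k\phi(pM)$,
\begin{equation}\label{eq:reduce}
\widetilde S_N(q)=T_k(q^{pM})^{\phi(pM)}\,\widetilde S_{pM}(q).
\end{equation}

If $M=1$, the last factor is $T_p(q)$. If $M\ge3$, let $r$ run over the
$\phi(M)/2$ integers with $0<r<M/2$ and $(r,M)=1$. Pairing the residues $r$ and
$M-r$ gives $P_M(q)=\prod_r[q^r;q^M]_\infty$. Also
$P_{pM}(q)=P_M(q)/P_M(q^p)$ and $\phi(pM)=(p-1)\phi(M)$, because $p\nmid M$.
Hence, by \eqref{eq:Cprod},
\begin{equation}\label{eq:factor}
\widetilde S_{pM}(q)
=\prod_r\left(E(q^{pM})^{2p-2}\,
\frac{[q^{pr};q^{pM}]_\infty}{[q^r;q^M]_\infty}\right)
=\prod_r\Bigl(T_p(q^M)\,C_p(q^r;q^M)\Bigr).
\end{equation}
In either case \eqref{eq:pos} and \eqref{eq:reduce} show that
$\widetilde S_N(q)\succeq0$. This proves Theorem~\ref{thm:saito}.\qed

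\section{Concluding Remarks}

Neither of the following remarks is used in the proofs above.

\begin{remark}\label{rem:kronecker}
In \eqref{eq:key}, replace $x$ by $-x$, insert \eqref{eq:Cprod}, and divide by
$\prod_{i=0}^{a-1}\theta(-xq^i;q^a)=E(q^a)^a[x;q]_\infty$. The result is
\begin{equation}\label{eq:dissect}
\sum_{j=0}^{a-1}z^j\,\frac{[xz^aq^j;q^a]_\infty}{[xq^j;q^a]_\infty}
=\frac{E(q)^2}{E(q^a)^2}\,
\frac{[z^a;q^a]_\infty\,[xz;q]_\infty}{[z;q]_\infty\,[x;q]_\infty}.
\end{equation}
This identity is not new. It also arises on sorting by $n$ modulo $a$ the terms
of Kronecker's special case of the ${}_1\psi_1$ sum,
\[
\sum_{n\in\Z}\frac{z^n}{1-xq^n}
=\frac{E(q)^2\,[xz;q]_\infty}{[x;q]_\infty\,[z;q]_\infty}
\qquad(|q|<|z|<1,\ x\notin q^{\Z}).
\]
For odd $a$, Liu \cite[\S3]{Liu} obtains an equivalent formula by computing
residues.
\end{remark}

\begin{remark}
The same argument proves the companion identity \cite[Theorem 1.3]{BG}. With
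$\omega=\exp(2\pi i/a)$ and $0\le j\le a-1$, it reads
\begin{equation}\label{eq:B}
B:=\sum_{\vec n\in\Lambda_a}z^{n_j}\,\omega^{\vec b_a\cdot\vec n}\,
q^{\frac12\vec n\cdot\vec n}
=E(q)^{a-2}E(q^a)\,\frac{[z;q]_\infty}{[z;q^a]_\infty}.
\end{equation}
Let $h(x)=\theta(xz;q)\prod_{k=1}^{a-1}\theta(x\omega^k;q)$. Then $B$ is the
constant term of $h(x\omega^j)$, so it does not depend on $j$. The sum
$H(x)=\sum_{j=0}^{a-1}h(x\omega^j)$ is a Laurent series in $y=-z(-x)^a$, and
$H(xq)=y^{-1}H(x)$ by \eqref{eq:basic}. Comparing coefficients gives
$H(x)=aB\,\theta(y;q^a)$. At $x=-1$ only the term $j=0$ survives, so
\[
aB\,E(q^a)\,[z;q^a]_\infty=h(-1)=a\,E(q)^{a-2}E(q^a)^2\,[z;q]_\infty,
\]
which is \eqref{eq:B}.
\end{remark}

\end{document}
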